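\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}

\begin{document}

\title{Cyclic entropy inequalities in time-dependent spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a lower bound for the total area of an odd cycle of codimension two extremal surfaces in a spacetime satisfying the null curvature condition. It follows that the cyclic holographic entropy inequalities, known for static spacetimes since 2015, hold for the covariant (HRT) entropy in every dimension and for every topology. As an application, we prove a five-region inequality proposed by Rota and Weinberg. The entropies are taken at a finite cutoff, and the inequalities have no error term.
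\end{abstract}

\maketitle

\section{Introduction}

In this paper, we show that the cyclic holographic entropy inequalities remain true when the spacetime depends on time. These inequalities compare the areas of codimension two extremal surfaces in a Lorentzian manifold, and our only curvature hypothesis is that $\Ric(\xi,\xi)\geq 0$ for null vectors $\xi$. The proof builds on the cut and paste argument of Headrick and Takayanagi \cite{HT} and on Wall's maximin construction \cite{Wall}.

In a static spacetime, Ryu and Takayanagi \cite{RT} define the entropy $S(A)$ of a boundary region $A$ to be, up to a constant, the least area of a surface homologous to $A$ in a slice of constant time. This function is subadditive, and it satisfies the monogamy inequality of Hayden, Headrick and Maloney \cite{HHM},
\begin{equation} \label{mmi}
S(AB)+S(BC)+S(CA)\geq S(A)+S(B)+S(C)+S(ABC),
\end{equation}
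where juxtaposition denotes the union of disjoint regions. Bao, Nezami, Ooguri, Stoica, Sully and Walter \cite{BNOSSW} found that (\ref{mmi}) begins an infinite sequence of {\it cyclic} (or {\it dihedral}) inequalities. For $n=2k+1$ regions indexed mod $n$, they read
\begin{equation} \label{cyclic}
\sum_{i=1}^{n} S(A_{i}\cdots A_{i+k})\geq \sum_{i=1}^{n} S(A_{i+1}\cdots A_{i+k})+S(A_{1}\cdots A_{n}).
\end{equation}
Each is a facet of the cone of static entropy vectors \cite{CLY}. In particular, for $n\geq 5$ they do not follow from subadditivity and monogamy.

In a general spacetime, Hubeny, Rangamani and Takayanagi (HRT) replace the least area surface by an extremal surface \cite{HRT}. The surfaces belonging to different regions then lie in no common slice, so they cannot be cut and pasted. Wall proved (\ref{mmi}) in this setting, but for $n\geq 5$ inequality (\ref{cyclic}) has been open (see the survey \cite{GH}). It was known in spacetime dimension three for the simplest topologies \cite{CD,GGHH1}, for large regions at late times \cite{BM}, and for perturbations of configurations on a light cone \cite{GHH,CFWX}. There were also numerical tests \cite{Cag}, and proofs under extra hypotheses on the relative position of the surfaces \cite{GGHH2,Zhao}.

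Two results show that a proof must be special to (\ref{cyclic}). Rota and Weinberg \cite{RW} showed that Wall's method of proof yields none of the static inequalities of \cite{BNOSSW} for five regions, nor any consequence of them that goes beyond subadditivity and monogamy. More recently, Ju and Root \cite{JR} showed that another static inequality for five regions, the conditional Ingleton inequality, is false for extremal surfaces in anti-de Sitter space (see also \cite{Vac}).

Our main result is theorem \ref{main}. Let $n$ be odd, let $Y_{1},\ldots,Y_{n}$ be regions with each disjoint from the next in cyclic order, and let $O$ be disjoint from all of them. If $\g_{i}$ is any extremal surface for $OY_{i}$, then
$$\sum_{i=1}^{n}\mathrm{Area}(\g_{i})\geq S(O)+\sum_{i=1}^{n}S(Y_{i}),$$
where $S$ is the maximin entropy. Inequality (\ref{cyclic}) for HRT entropies is a special case (corollary \ref{cyclic cor}). Thus the cyclic facets survive time dependence, although the static cone as a whole does not. This also rules out the possibility, raised in \cite{RW}, that subadditivity and monogamy are the only constraints on five regions. Rota and Weinberg proposed one particular inequality as a test of the consistency of the HRT formula with quantum mechanics, and we prove it in theorem \ref{rw}.

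To make areas finite, we anchor all slices to a compact cutoff surface, as in the restricted maximin prescription of \cite{MWW,GMW}. The cutoff is arbitrary, and nothing is assumed about the asymptotics of the spacetime. We do not prove that HRT surfaces exist. Their existence is the premise of the HRT formula, and is a hypothesis of the corollaries.

The idea of the proof is as follows. On a slice used to compute $S(O)$, let $R$ be the set of points spacelike to every $\g_{i}$ and on the same side of it as $O$. The light sheets of the $\g_{i}$ divide the frontier of $R$ into pieces $O_{1},\ldots,O_{n}$. We delete $R$, regard the $O_{j}$ as new boundary regions, and consider only slices which contain $R$. Cutting along $\g_{j}$ gives an inequality between two entropies of this new system, with a gain equal to the area of $O_{j}$. When $n$ is odd, $n$ such inequalities close up into a cycle, and the new entropies cancel. Only one extremal surface is cut at a time, so no common slice is needed.

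Section 2 contains the definitions, the main theorem and the deduction of (\ref{cyclic}). Section 3 collects facts about null geodesics, and the proof occupies sections 4--6. Section 7 treats the inequality of Rota and Weinberg, and section 8 shows that allowing achronal slices does not change $S$. We end with some open problems.

\section{Definitions and statement of the main result}

Let $\Sigma$ be a compact smooth manifold of dimension $d\geq 2$ with non-empty boundary. A {\it spacetime} is $M=\RR\times\Sigma$ with a smooth Lorentzian metric $g$ for which $\partial_{t}$ is future timelike and each $\{t\}\times\Sigma$ is spacelike. Any compact acausal spacelike hypersurface with boundary in a globally hyperbolic manifold gives an example, which contains its domain of dependence \cite{BS}. The {\it null curvature condition} is that $\Ric(\xi,\xi)\geq 0$ for all null $\xi$. We identify $\partial\Sigma$ with the cutoff surface $\{0\}\times\partial\Sigma$. A {\it region} is a Borel subset of $\partial\Sigma$, taken up to measure zero. A {\it slice} is a smooth function $u:\Sigma\to\RR$ which vanishes on $\partial\Sigma$ and has spacelike graph.

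We use chains mod 2, so that $+$ denotes symmetric difference of sets. If $\Omega\subset\Sigma$ has finite perimeter, then $\partial\Omega$ is its boundary as a chain, including the part lying in $\partial\Sigma$. If $c\subset\Sigma$ is $(d-1)$-rectifiable, then $|c|_{u}$ is the area of its lift to the graph of $u$. For a region $A$, define
$$m(u;A)=\inf_{\Omega}|\partial\Omega+A|_{u},\qquad S(A)=\sup_{u}m(u;A).$$
Thus $m(u;A)$ is the least area of a surface homologous to $A$ in the slice $u$, and $S$ is the {\it maximin entropy}. Taking complements and sums of the sets $\Omega$ shows that $S(A)=S(\partial\Sigma\setminus A)$ and $S(AB)\leq S(A)+S(B)$.

\begin{definition}
A {\it spanning surface} for a region $P$ consists of a slice $\tau$ and a compact domain $D\subset\Sigma$ with $\partial D=\g+P$, where $\g$ is a smooth properly embedded hypersurface transverse to $\partial\Sigma$. We identify $\g$ with its lift to the graph of $\tau$, and write $|\g|$ for its area. It is {\it extremal} if its mean curvature vector in $M$ vanishes. It is an {\it HRT surface} if in addition $|\g|=S(P)$.
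\end{definition}

Replacing $D$ by the closure $D'$ of its complement makes $\g$ a spanning surface for $\partial\Sigma\setminus P$.

\begin{theorem} \label{main}
Let $M$ be a spacetime satisfying the null curvature condition, and let $n$ be odd. Let $O,Y_{1},\ldots,Y_{n}$ be regions such that $Y_{i}\cap O=Y_{i}\cap Y_{i+1}=\emptyset$ for all $i$ mod $n$. If $\g_{i}$ is an extremal surface for $OY_{i}$, then
$$\sum_{i=1}^{n}|\g_{i}|\geq S(O)+\sum_{i=1}^{n}S(Y_{i}).$$
\end{theorem}

For $n=1$ this is Wall's observation that $|\g|\geq S(P)$ for every extremal surface $\g$ for $P$. So an HRT surface has least area among extremal surfaces, as in the original definition. The case $n=3$, with $O$ the complement of $ABC$, gives (\ref{mmi}) whenever $AB$, $BC$ and $CA$ have HRT surfaces. Adding $S(A)+S(C)\geq S(CA)$ to (\ref{mmi}) gives {\it strong subadditivity}, $S(AB)+S(BC)\geq S(B)+S(ABC)$.

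\begin{cor} \label{cyclic cor}
Let $M$ satisfy the null curvature condition, and let $A_{1},\ldots,A_{n}$ be disjoint regions all of whose unions have HRT surfaces. Then (\ref{cyclic}) holds whenever $n\geq 2k+1$.
\end{cor}
\begin{proof}
Suppose first that $n=2k+1$. Let $O$ be the complement of $A_{1}\cdots A_{n}$, and let $Y_{i}=A_{ik+1}\cdots A_{ik+k}$. Then $Y_{i}$ is disjoint from $Y_{i+1}$. Since $k$ is prime to $n$, the $Y_{i}$ run through the unions of $k$ consecutive regions, and the complements of the $OY_{i}$ run through the unions of $k+1$ consecutive regions. So theorem \ref{main} applies.

By strong subadditivity, the difference $S(A_{i}\cdots A_{i+k})-S(A_{i+1}\cdots A_{i+k})$ is non-increasing in $k$. This proves the remaining cases with $n$ odd. If $n$ is even, insert an empty region and use the first case with $n/2\geq k+1$ in place of $k$.
\end{proof}

The sum of these differences is the {\it differential entropy} of \cite{BCCBH}, so the corollary bounds the differential entropy below by $S(A_{1}\cdots A_{n})$.

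\section{Focusing of null geodesics} \label{focusing}

This section recalls some standard causal theory, for which we refer to \cite[Ch. 10, 14]{ON}. As usual, $J^{\pm}$ and $I^{\pm}$ denote causal and chronological futures and pasts. The null curvature condition is not assumed again until the end of section \ref{main section}.

A {\it weak slice} is a Lipschitz function on $\Sigma$ which vanishes on $\partial\Sigma$ and has achronal graph. Achronality is equivalent to the condition that almost no tangent plane of the graph contains a timelike vector. So a Lipschitz function which agrees at each point with one of finitely many weak slices is again a weak slice. The area $|c|_{u}$ is still defined, although the area element may vanish.

Fix a finite list of slices, with minimum $u^{-}$ and maximum $u^{+}$, and let
$$K=\{(t,x): u^{-}(x)\leq t\leq u^{+}(x)\}.$$
A future causal curve meets the graph of a slice at most once, passing from below to above. Therefore a non-constant causal curve with endpoints in $K$ stays in $K$ and avoids $\partial M$. So the boundary plays no role in the causal relations of $K$. Since $K$ is compact and $t$ is a time function, these relations are closed.

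Let $(\tau,D,\g)$ be a spanning surface for $P$, with $\tau$ in the list. There are four null normal fields $\xi$ along $\g$ with $dt(\xi)=\pm1$, pointing to the future or past, and towards $D$ or $D'$. For each, let $\Phi(y,s)=\exp_{y}(s\xi)$, and let $\phi$ be the projection of $\Phi$ to $\Sigma$. The vector $\partial_{s}$ lies in the kernel of $\Phi^{*}g$. So there is a function $a(y,s)\geq 0$, with $a(y,0)=1$, such that every hypersurface in $\g\times\RR$ has area element $a(y,s)\,|dy|$, where $dy$ is the area element of $\g$. The zeros of $a$ are the focal points, and $\phi$ is a local diffeomorphism wherever $a>0$. Before the first focal point, the Raychaudhuri equation gives
\begin{equation} \label{ray}
\partial_{s}^{2}\log a\leq -\Ric(\partial_{s}\Phi,\partial_{s}\Phi).
\end{equation}
At $s=0$, the derivative $\partial_{s}\log a$ is a component of the mean curvature vector of $\g$.

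\begin{definition}
The surface $\g$ is {\it $\e$-extremal} if, for each of the four null normals,
$$a(y,s_{2})\leq a(y,s_{1})+\e$$
whenever $0\leq s_{1}\leq s_{2}$, the segment $\Phi(y,[0,s_{2}])$ lies in $K$, and there is no focal point before $s_{2}$.
\end{definition}

Under the null curvature condition, an extremal surface is $0$-extremal by (\ref{ray}). We allow $\e>0$ in order to make an approximation later.

Let $Q$ be the graph of $\tau$ over $D'$, and define
$$f^{+}(x)=\min\big(u^{+}(x),\ \inf\{t:(t,x)\in J^{+}(Q)\}\big).$$
Define $f^{-}$ in the same way with time reversed. The graphs of $f^{\pm}$ are boundaries of a future set and a past set, so $f^{\pm}$ are weak slices. They satisfy $f^{-}\leq\tau\leq f^{+}$, with equality on $D'$. For a weak slice $u$ with graph in $K$, let
$$\bar u=\max(f^{-},\min(f^{+},u)),$$
$$V^{\pm}=\{x\in D:(u(x),x)\in J^{\pm}(Q)\},\qquad U=U(u,D)=D\setminus(V^{+}\cup V^{-}).$$
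We call the weak slice $\bar u$ the {\it truncation} of $u$ to $D$. It equals $u$ on $U$, $f^{\pm}$ on $V^{\pm}$, and $\tau$ on $D'$. The sets $V^{\pm}$ are closed, and $V^{+}\cap V^{-}\subset\g$. The set $U$ is open in $\Sigma$ and contains $P\setminus\g$.

\begin{lem} \label{generators}
Use the future null normal pointing towards $D$. For each $x\in V^{+}$ there are $y\in\g$ and $s\geq 0$ with $\Phi(y,s)=(\bar u(x),x)$, such that:\\
(1) The segment $\Phi(y,[0,s])$ lies in the graph of $\bar u$ over $V^{+}$.\\
(2) There is no focal point before $s$.\\
(3) Two such segments with different $y$ can meet only at the final point of both.
\end{lem}
\begin{proof}
The point $p=(\bar u(x),x)$ is the lowest point of $J^{+}(Q)$ over $x$, so $p\notin I^{+}(Q)$. If $p\in Q$, take $s=0$. Otherwise a causal curve from $Q$ to $p$ cannot be deformed to a timelike one. It is therefore a null geodesic which leaves $\g$ orthogonally towards $D$, with no focal point before $p$ \cite[Thm. 10.51]{ON}. If another such segment met it before $p$, there would be a causal curve with a corner from $Q$ to $p$, forcing $p\in I^{+}(Q)$. This proves (2) and (3).

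Every point of the segment lies in $J^{+}(Q)\setminus I^{+}(Q)$, hence in the graph of $f^{+}$ over $D$. The point $p$ is on or below the achronal graph of $u$, so the same is true of every point in its causal past. This proves (1).
\end{proof}

In the next two sections we assume that the data are {\it analytic}. This means that $\Sigma$, its boundary, the listed slices, the spanning surfaces and the metric near $K$ are real analytic, and extend analytically across the boundary. We use the basic facts that bounded subanalytic sets are closed under Boolean operations and projections, that they admit subanalytic choice functions, and that any finite number of them admit a common stratification by analytic cells \cite{DM}. Now $J^{+}(Q)\cap K$ consists of the points of $K$ lying on or above $Q$ or one of the normal null segments contained in $K$. So it is subanalytic, and so are $f^{\pm}$. If $u$ is subanalytic, then so are $\bar u$, $U$ and $V^{\pm}$.

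Whenever finitely many subanalytic sets are under discussion, we stratify $\Sigma$ compatibly with all of them. We call the $d$-dimensional strata {\it cells} and the $(d-1)$-dimensional strata {\it faces}. Then $\partial\Omega$ is the union of the faces which have a cell of $\Omega$ on exactly one side. Strata of lower dimension have no area, and are ignored in chains.

\section{Trimming along a light sheet}

This section shows that a surface in a truncated slice can be moved back into the original slice at almost no cost in area. The argument is a form of Wall's projection along light rays \cite{Wall}. Slices completed by null pieces in this way also appear in the work of Bousso and Penington \cite{BP} and Bousso and Tabor \cite{BT}.

\begin{prop} \label{trim}
Suppose that the data are analytic and that $(\tau,D,\g)$ is $\e$-extremal. Let $u$ be a subanalytic weak slice in $K$, and let $U=U(u,D)$. If $\Omega\subset D$ is subanalytic and $Z$ is a subanalytic $(d-1)$-chain in the closure $\overline U$, then
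$$|\partial(\Omega\cap U)+Z|_{u}\leq|\partial\Omega+Z|_{\bar u}+2\e|\g|.$$
\end{prop}
\begin{proof}
The chain on the left lies in $\overline U$, where $u=\bar u$, so we may measure all areas in $\bar u$. Let $\Theta^{\pm}$ be the closure of the union of the cells of $\Omega\cap V^{\pm}$. Write $\partial\Theta^{\pm}=\alpha^{\pm}+\beta^{\pm}$, where $\alpha^{\pm}$ consists of the faces lying in $\overline U$. Then
$$\partial(\Omega\cap U)+Z=(\partial\Omega+Z)+\alpha^{+}+\alpha^{-}+\beta^{+}+\beta^{-}.$$
The chains $\beta^{+}$ and $\beta^{-}$ have no common face, since such a face would lie in $\g$, which has $D$ on one side only. As the left side lies in $\overline U$, both $\beta^{+}$ and $\beta^{-}$ are contained in $\partial\Omega+Z$, and they cancel from it. So by time reversal it suffices to prove
\begin{equation} \label{alpha}
|\alpha^{+}|\leq|\beta^{+}|+\e|\g|.
\end{equation}

Each face of $\alpha^{+}$ has $\Theta^{+}$ on one side and $U$ on the other. In particular it does not lie in $\g$. For $x\in\alpha^{+}$, choose $y(x)$ and $s(x)>0$ as in lemma \ref{generators}, depending subanalytically on $x$. After subdividing, these functions are analytic on each face, and the area element of $\alpha^{+}$ is $a(y,s)\,|dy|$. So all the area of $\alpha^{+}$ is carried by the subset $\alpha_{0}$ of the faces on which $a>0$ and $x\mapsto y(x)$ is a local diffeomorphism.

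Let $x\in\alpha_{0}$, $y=y(x)$ and $s_{2}=s(x)$. The curve $s\mapsto\phi(y,s)$ crosses $\alpha^{+}$ transversely at $s_{2}$. Until then it lies in $V^{+}$, so it crosses from the interior of $\Theta^{+}$ into $U$. Thus $s_{2}$ is the time at which the curve first leaves $V^{+}$. It follows that $x\mapsto y(x)$ is injective on $\alpha_{0}$, and
$$|\alpha^{+}|=\int_{y(\alpha_{0})}a(y,s_{2}(y))\,dy.$$

Follow the curve backwards from $s_{2}$ until it first meets the frontier of $\Theta^{+}$, at a time $s_{1}(y)<s_{2}(y)$. This happens at $s=0$ at the latest, because $\g$ misses the interior of $\Theta^{+}$. We claim that $\phi(y,s_{1})\in\beta^{+}$ for almost every $y$.

If $s_{1}=0$, we may assume that $y$ lies in a face of $\g$. This face has $\Theta^{+}$ on one side and $D'$ on the other, so it belongs to $\beta^{+}$. If $s_{1}>0$, then $\phi$ is a local diffeomorphism at $(y,s_{1})$. By Sard's theorem we may assume that $\phi(y,s_{1})$ lies in a face of $\partial\Theta^{+}$, and that the curve crosses this face transversely. The curve lies in $V^{+}$ both before and after the crossing. So neither adjacent cell lies in $U$, and again the face belongs to $\beta^{+}$.

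By lemma \ref{generators}(3), different $y$ give different points of $\beta^{+}$. Therefore
$$|\beta^{+}|\geq\int_{y(\alpha_{0})}a(y,s_{1}(y))\,dy,$$
and (\ref{alpha}) follows because $\g$ is $\e$-extremal.
\end{proof}

\section{Pinned slices} \label{pinned section}

We continue with analytic data. Let $(\tau_{i},D_{i},\g_{i})$, $1\leq i\leq n$, be $\e$-extremal spanning surfaces for regions $P_{i}$, and let $f_{i}^{\pm}$ be the associated weak slices. Set $O=\bigcap_{i}P_{i}$. The aim of this section is proposition \ref{step}, which is the inequality that we will sum around the cycle.

There is a closed subanalytic set $\Gamma\subset K$ of dimension at most $d-1$ which contains every $\g_{i}$, and off which the graphs of the $f_{i}^{\pm}$ are graphs of analytic functions. Call an analytic slice $\sigma_{0}$ {\it generic} if, over the interior of $\Sigma$, it satisfies $u^{-}<\sigma_{0}<u^{+}$ and its graph meets $\Gamma$ in dimension at most $d-2$. Fix a generic $\sigma_{0}$, and define
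$$R=\bigcap_{i=1}^{n}U(\sigma_{0},D_{i}).$$
The part of $\partial R$ lying in $\partial\Sigma$ is $O$. Every other face of $\partial R$ lies in $\partial U(\sigma_{0},D_{j})$ for some $j$. Choosing one such $j$ for each face gives a partition
$$\partial R=O+O_{1}+\cdots+O_{n}.$$
Write $|O_{j}|$ for $|O_{j}|_{\sigma_{0}}$. Using $R$ as a competitor, we have
\begin{equation} \label{core}
m(\sigma_{0};O)\leq\sum_{j=1}^{n}|O_{j}|.
\end{equation}

Call a subanalytic weak slice in $K$ {\it pinned} if it equals $\sigma_{0}$ on $R$. If $u$ is pinned, then $R\subset U(u,D_{j})$ for every $j$, so the truncation of $u$ to $D_{j}$ is also pinned. The next lemma says that $U(u,D_{j})$ cannot extend across $O_{j}$.

\begin{lem} \label{barrier}
If $u$ is pinned, then no cell of $U(u,D_{j})\setminus R$ is adjacent to a face of $O_{j}$.
\end{lem}
\begin{proof}
Let $x$ be a point of such a face with $(\sigma_{0}(x),x)\notin\Gamma$. Since $x$ is in the frontier of $U(\sigma_{0},D_{j})$, we may assume after reversing time that $\sigma_{0}(x)=f_{j}^{+}(x)$. Near $x$ the function $f_{j}^{+}$ is analytic and less than $u^{+}$. Its graph is achronal, and each of its points is the end of a null segment in the graph, so it is a null hypersurface.

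As $\sigma_{0}$ is spacelike, $f_{j}^{+}-\sigma_{0}$ has positive derivative near $x$ along the future null curves of this hypersurface. So near $x$ the face is the zero set of $f_{j}^{+}-\sigma_{0}$, and $R$ lies on the side where this function is positive.

Let $x'$ be a nearby point on the other side. The future null curve from $(f_{j}^{+}(x'),x')$ reaches the graph of $\sigma_{0}$ over $O_{j}$, which is part of the graph of $u$. If $u(x')<f_{j}^{+}(x')$, then two points of the graph of $u$ would be chronologically related. So $u(x')\geq f_{j}^{+}(x')$, and hence $x'\notin U(u,D_{j})$.
\end{proof}

Now let $X=\Sigma\setminus R$, so that $\partial X=(\partial\Sigma\setminus O)+O_{1}+\cdots+O_{n}$. For a subanalytic chain $Z\subset\partial X$, define
$$S_{R}(Z)=\sup_{u\ \mathrm{pinned}}\ \inf_{\Omega\subset X}|\partial\Omega+Z|_{u},$$
where $\Omega$ runs over subanalytic sets. All pinned slices agree on $\partial X$, so taking $\Omega=\emptyset$ shows that $S_{R}(Z)\leq|Z|_{\sigma_{0}}<\infty$. We will not need the supremum or the infimum to be attained.

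\begin{prop} \label{step}
Fix $j$, and let $\widetilde P=(P_{j}\setminus O)+O_{1}+\cdots+O_{n}$. Let $Z\subset\partial X$ be a subanalytic chain with no face in $O_{j}$, and set
$$Y=Z\setminus\widetilde P,\qquad Z'=\widetilde P\setminus(Z\cup O_{j}).$$
Then for every analytic slice $\sigma$ in $K$,
$$m(\sigma;Y)+S_{R}(Z')+|O_{j}|\leq S_{R}(Z)+(1+4\e)|\g_{j}|.$$
\end{prop}
\begin{proof}
We drop the index from $\tau_{j}$, $D_{j}$ and $\g_{j}$. Note that $Y$ is a region contained in $\partial\Sigma\setminus P_{j}$. Let $u$ be pinned. Define $w$ to be the truncation of $u$ to $D$ over $D$, and the truncation of $\sigma$ to $D'$ over $D'$. Both truncations equal $\tau$ on $\g$, so $w$ is a weak slice, and it is pinned.

Given a subanalytic $\Omega\subset X$, let
$$\Omega_{1}=\Omega\cap D',\qquad\Omega_{2}=(D\setminus R)\setminus\Omega.$$
Let $c_{1}=\partial\Omega_{1}+Y$ and $c_{2}=\partial(\Omega\cap D)+(Z\cap\widetilde P)$, so that $c_{1}+c_{2}=\partial\Omega+Z$. Since $\partial(D\setminus R)=\g+\widetilde P$ and $Z'+O_{j}=\widetilde P+(Z\cap\widetilde P)$, we have
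$$\partial\Omega_{2}+Z'+O_{j}=\g+c_{2}.$$
The chain $c_{1}$ lies in $D'$ and $c_{2}$ lies in $D$, so they can share faces only in $\g$. A face of $\g$ which belongs to both $c_{1}$ and $\g+c_{2}$ belongs to $c_{1}+c_{2}$. Comparing face by face, we obtain
\begin{equation} \label{paste}
|\partial\Omega_{1}+Y|_{w}+|\partial\Omega_{2}+Z'+O_{j}|_{w}\leq|\partial\Omega+Z|_{w}+|\g|.
\end{equation}

Let $U_{1}=U(\sigma,D')$ and $U_{2}=U(u,D)$. Then $Y\subset\overline U_{1}$. Also $Z'+O_{j}\subset\widetilde P\subset\overline U_{2}$, because $U_{2}$ contains $R$ and $P_{j}\setminus\g$. Applying proposition \ref{trim} to both terms on the left of (\ref{paste}) gives
$$|\partial(\Omega_{1}\cap U_{1})+Y|_{\sigma}+|\partial(\Omega_{2}\cap U_{2})+Z'+O_{j}|_{u}\leq|\partial\Omega+Z|_{w}+(1+4\e)|\g|.$$
The first term is at least $m(\sigma;Y)$. By lemma \ref{barrier}, the chain $\partial(\Omega_{2}\cap U_{2})$ has no face in $O_{j}$. Neither has $Z'$, so the second term equals $|\partial(\Omega_{2}\cap U_{2})+Z'|_{u}+|O_{j}|$. Taking the infimum over $\Omega$, and recalling that $w$ is pinned, we get
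$$m(\sigma;Y)+\inf_{\Omega'\subset X}|\partial\Omega'+Z'|_{u}+|O_{j}|\leq S_{R}(Z)+(1+4\e)|\g|.$$
Now take the supremum over $u$.
\end{proof}

\section{The odd cycle inequality} \label{main section}

The disjointness hypothesis of theorem \ref{main} is not preserved when the surfaces are perturbed, so we prove a version for arbitrary regions $P_{1},\ldots,P_{n}$, indexed mod $n$. Let $O=\bigcap_{i}P_{i}$. For $x\in\partial\Sigma\setminus O$, count the terms of the sequence $P_{i},P_{i-1},P_{i-2},\ldots$ which come before the first term not containing $x$. Let $Z_{i}$ be the set of $x$ for which this number is odd. Then
\begin{equation} \label{recursion}
Z_{i+1}=P_{i+1}\setminus(Z_{i}\cup O).
\end{equation}
Set $Y_{i}=Z_{i}\setminus P_{i+1}$. All of these regions are Boolean combinations of the $P_{i}$.

\begin{theorem} \label{general}
Let $M$ satisfy the null curvature condition, let $n$ be odd, and let $\g_{i}$ be an extremal surface for $P_{i}$. With $O$ and $Y_{i}$ as above,
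$$\sum_{i=1}^{n}|\g_{i}|\geq S(O)+\sum_{i=1}^{n}S(Y_{i}).$$
\end{theorem}

In the situation of theorem \ref{main}, take $P_{i}=OY_{i}$. A point outside $O$ never lies in two consecutive $P_{i}$, so the construction returns the given regions $O$ and $Y_{i}$. Thus theorem \ref{main} is a special case.

\begin{proof}
Let $\sigma_{0},\ldots,\sigma_{n}$ be slices. Choose a defining function $\rho\geq 0$ for $\partial\Sigma$, and $\delta_{0}>0$ so small that $\sigma_{0}+\delta\rho$ is a slice for $|\delta|\leq\delta_{0}$. Form $K$ from the $\tau_{i}$, the $\sigma_{i}$ and $\sigma_{0}\pm\delta_{0}\rho$.

We first suppose that all these data are analytic and that the $\g_{i}$ are $\e$-extremal, with no hypothesis on curvature. We claim that
\begin{equation} \label{approx}
m(\sigma_{0};O)+\sum_{i=1}^{n}m(\sigma_{i};Y_{i})\leq(1+4\e)\sum_{i=1}^{n}|\g_{i}|.
\end{equation}
The graphs of the $\sigma_{0}+\delta\rho$ are disjoint over the interior of $\Sigma$, and $\Gamma$ has finite $(d-1)$-dimensional measure. So all but countably many of them are generic. Since $m(\sigma_{0}+\delta\rho;O)$ is continuous in $\delta$, we may assume that $\sigma_{0}$ is generic, and use the notation of section \ref{pinned section}. Define
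$$\widetilde Z_{i}=Z_{i}+O_{i-1}+O_{i-3}+\cdots+O_{i-(n-2)},$$
with no terms after the first when $n=1$. Because $n$ is odd, the pieces omitted from this sum are
$$O_{i},\ O_{i-2},\ \ldots,\ O_{i-(n-3)}\qquad\text{and}\qquad O_{i-(n-1)}=O_{i+1}.$$
So proposition \ref{step} applies with $j=i+1$ and $Z=\widetilde Z_{i}$. We have $Y=Y_{i}$, and by (\ref{recursion}) and the list above, $Z'=\widetilde Z_{i+1}$. Therefore
$$m(\sigma_{i};Y_{i})+S_{R}(\widetilde Z_{i+1})+|O_{i+1}|\leq S_{R}(\widetilde Z_{i})+(1+4\e)|\g_{i+1}|.$$
Sum over $i$ mod $n$. The terms $S_{R}(\widetilde Z_{i})$ are finite and cancel, and (\ref{core}) gives (\ref{approx}).

Now return to the smooth data of the theorem. Realize $\Sigma$ as a domain $\{\rho\geq 0\}$ in a closed analytic manifold, with $\rho$ analytic. Write each slice as $\rho$ times a smooth function. Write $D_{i}=\{\varphi_{i}\geq 0\}$, where $0$ is a regular value of $\varphi_{i}$ and of its restriction to $\partial\Sigma$. Approximate these functions, and the metric on a neighborhood of $K$, by analytic ones in the $C^{2}$ norm \cite{Gr}. This gives a sequence of analytic data.

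Along a null geodesic in $K$, the logarithm of $|dt/ds|$ has bounded derivative with respect to $t$, by the geodesic equation. So the normal null segments in $K$ have velocities and affine lengths bounded uniformly along the sequence. Therefore there are numbers $\eta\to 0$ such that $\partial_{s}\log a\leq\eta$ at $s=0$, and such that the right side of (\ref{ray}) is at most $\eta$. Integrating twice shows that the approximating surfaces are $\e$-extremal, with $\e\to 0$.

Thus (\ref{approx}) holds along the sequence. The areas $|\g_{i}|$ converge. The induced metrics of the $\sigma_{i}$ converge uniformly, and the regions $P_{i}$ converge in measure, so the same is true of $O$ and the $Y_{i}$. Since $|m(\sigma;A)-m(\sigma;B)|\leq|A+B|_{\sigma}$, the left side of (\ref{approx}) converges too. So (\ref{approx}) holds for the original data with $\e=0$. The slices $\sigma_{0},\ldots,\sigma_{n}$ were chosen independently of one another, and taking the supremum over each proves the theorem.
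\end{proof}

{\bf Remark:} There is no conflict with the negative result of \cite{RW}. That result concerns inequalities whose right hand regions are pairwise nested or disjoint, so that one slice serves for all of them. Here each $Y_{i}$ keeps its own slice, and the intermediate quantities $S_{R}(\widetilde Z_{i})$ are not entropies of boundary regions.

\section{The inequality of Rota and Weinberg}

Rota and Weinberg \cite{RW} proposed the following inequality for HRT entropies. They obtained it from a non-Shannon inequality of Zhang, which is conjectured to hold for quantum states, and they observed that it follows from subadditivity, monogamy and the case $n=5$ of (\ref{cyclic}). We write out such a derivation.

\begin{theorem} \label{rw}
Let $M$ satisfy the null curvature condition, and let $A,B,C,D,E$ be disjoint regions all of whose unions have HRT surfaces. Then
\begin{align*}
&2S(ABC)+2S(ABD)+3S(ABE)\\
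&\qquad+S(ACE)+S(ADE)+S(BCE)+S(BDE)\\
&\geq 3S(AB)+S(AE)+S(BE)+S(CDE)\\
&\qquad+S(ABCD)+2S(ABCE)+2S(ABDE).
\end{align*}
\end{theorem}
\begin{proof}
Let $F$ be the complement of $ABCDE$. Apply theorem \ref{main} with $O=A$ and the cycle $BE,\ CF,\ BD,\ CE,\ DF$. Replacing each union which involves $F$ by its complement, we get
\begin{align*}
&S(ABE)+S(BDE)+S(ABD)+S(ACE)+S(BCE)\\
&\geq S(A)+S(BE)+S(ABDE)+S(BD)+S(CE)+S(ABCE).
\end{align*}
The theorem is the sum of this and the following instances of monogamy, strong subadditivity and subadditivity:
\begin{align*}
S(ABE)+S(ADE)+S(BD)&\geq S(AE)+S(B)+S(D)+S(ABDE),\\
S(ABC)+S(ABE)&\geq S(AB)+S(ABCE),\\
S(ABC)+S(ABD)&\geq S(AB)+S(ABCD),\\
S(A)+S(B)&\geq S(AB),\\
S(D)+S(CE)&\geq S(CDE).\qedhere
\end{align*}
\end{proof}

{\bf Remark:} The inequality was proposed in \cite{RW} also for surfaces anchored to a leaf of a holographic screen \cite{SW}, in spacetimes which need not be asymptotically anti-de Sitter. Since $\partial\Sigma$ is arbitrary, the theorem applies to leaves which bound a compact slice.

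\section{Achronal slices}

The maximin entropy is often defined using achronal slices which need not be smooth or spacelike \cite{Wall,GMW}. We check that this gives the same function, so that our results apply to that definition as well.

\begin{lem}
If $u$ is a weak slice, then $m(u;A)\leq S(A)$ for every region $A$.
\end{lem}
\begin{proof}
Write $g=-N^{2}(dt-\omega)^{2}+h$, where $\omega$ and $h$ are a $1$-form and a Riemannian metric on $\Sigma$, depending on $t$. Then $u$ is a weak slice when $N|du-\omega|_{h}\leq 1$ almost everywhere. The area element of the lift of a hyperplane $T$ is $\sqrt{1-r^{2}}$ times that of $h$, where $r=N|(du-\omega)|_{T}|_{h}$. This is a concave function of $du$. Since the level sets of $t$ are spacelike, $N|\omega|_{h}\leq b<1$ near the graph of $u$.

Replace $u$ by $u-\delta\sinh(Lu)$, and let $\kappa=\delta L\cosh(Lu)$. This multiplies $du$ by $1-\kappa$, and moves each point of the graph by at most $\kappa/L$. For $L$ large and $\delta$ small, the new value of $r$ is therefore at most $(1-\kappa)r+\kappa(1+b)/2$, and the same estimate holds for $N|du-\omega|_{h}$. By concavity, areas are multiplied by at least $1-O(\delta)$. So we may assume that $N|du-\omega|_{h}$ is bounded away from $1$.

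Attach a collar to $\Sigma$, extend $g$ smoothly, and extend $u$ by zero. Choose diffeomorphisms $\psi_{z}$, depending smoothly on a parameter $z$ in a Euclidean ball, which are $C^{1}$-close to the identity, push $\partial\Sigma$ outside $\Sigma$, and have $z\mapsto\psi_{z}(x)$ a submersion for each $x\in\Sigma$. Let $v$ be the average of $u\circ\psi_{z}$ against a smooth compactly supported probability density. Then $v$ is a slice. By Jensen's inequality, $|c|_{v}$ is at least $1-o(1)$ times the average of $|\psi_{z}(c)|_{u}$, uniformly in $c$, as the $\psi_{z}$ approach the identity.

Take $c=\partial\Omega+A$, and project the collar back to $\partial\Sigma$. This multiplies the area of $\psi_{z}(c)$ by at most $1+o(1)$. It produces a chain $\partial\Omega_{z}+A_{z}$ in $\Sigma$, where $A_{z}$ tends to $A$ in measure. Therefore $m(v;A)\geq m(u;A)-o(1)$.
\end{proof}

\section{Conclusion}

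For five regions, the static cone has five kinds of facets besides subadditivity and monogamy \cite{HC}. We have shown that one kind holds in general, and by \cite{JR,Vac} they do not all hold.
\begin{question}
Which other facets of the static cone hold for HRT entropies? Is the cone of HRT entropy vectors for five regions polyhedral?
\end{question}
Our argument uses a region $O$ on the right side which lies in every region on the left side, and which is separated by an extremal surface from each of the other regions on the right. This is what allows part of its slice to be pinned. An inequality with no such region would need a further idea.

The surfaces $\g_{i}$ entered the proof only through their light sheets, and no extremal surfaces were needed for the other regions. We expect that the existence hypothesis can be removed altogether.
\begin{conjecture}
Under the null curvature condition, the function $S$ satisfies (\ref{cyclic}) for all disjoint regions, whether or not they have smooth HRT surfaces.
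\end{conjecture}

Finally, our inequalities hold at each cutoff, so they pass to any limit in which the cutoff surface recedes to infinity and the difference of the two sides converges. We have not compared this with other regularizations, such as truncating complete extremal surfaces along a timelike wall. The stability of (\ref{approx}) under small mean curvature may be useful for that purpose.

\end{document}
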